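\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Frostman measures flatten more on the circle than on the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
For an $s$-Frostman measure $\sigma$ on a planar curve of non-vanishing curvature, the high moments of $\hat\sigma$ over $B(R)$ are known to be $\lesssim R^{2-\min\{3s,1+s\}+\epsilon}$. This is optimal for the parabola. We show that it is not optimal for the circle. There is an absolute constant $s_0<1/2$ such that for $s\geq s_0$, $\epsilon>0$, and $p$ large enough, all $s$-Frostman measures on the circle satisfy
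\[ \|\hat\sigma\|_{L^p(B(R))}^p\lesssim R^{1-s+\epsilon},\qquad R\geq 1. \]
The exponent $1-s$ is sharp. The same holds on every analytic graph of positive curvature whose second derivative is not a rational function of its slope. On a typical $C^k$-graph in $\R^d$, we prove the estimate for all $s\in(0,1]$.
\end{abstract}
\maketitle

\section{Introduction}

We study the high moments of Fourier transforms of fractal measures on curves. Until Section \ref{s:typical}, and apart from Theorem \ref{thm:typical}, $\varphi$ is a function which is real analytic near $[-2,2]$ and satisfies $\varphi''>0$ there. Write
\[ \gamma(\theta):=(\theta,\varphi(\theta))\quad\text{and}\quad \mathbb{P}:=\gamma([-1,1]). \]
Implicit constants are allowed to depend on $\varphi$. A Borel measure $\sigma$ is \emph{$s$-Frostman} if $\sigma(B(x,r))\leq r^s$ for all balls. Orponen, Py\"or\"al\"a, and Yi \cite{OPY} proved that such a measure on $\mathbb{P}$ satisfies
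\begin{equation}\label{eq:known}
\|\hat\sigma\|_{L^p(B(R))}^p\lesssim R^{2-\min\{3s,1+s\}+\epsilon},\qquad R\geq1,
\end{equation}
when $p$ is large. For the parabola, no value of $p$ gives a better exponent. Algom and Orponen \cite[Section 1.1]{AO} record the sharpness of \eqref{eq:known} for other curves as an open problem. What is at stake is the term $3s$, which is the active one for $s<1/2$.

We show that for most curves, the circle among them, \eqref{eq:known} is not sharp, and we find the correct exponent in a range of $s$ below $1/2$.

\begin{definition}[Non-rational graph]
The graph $\mathbb{P}$ is \emph{non-rational} if there is no rational function $\varrho$ such that $\varphi''=\varrho\circ\varphi'$.
\end{definition}

Circular arcs are non-rational, since for them $\varphi''$ is a multiple of $(1+(\varphi')^2)^{3/2}$. So are arcs of ellipses, of the hyperbola $y=1/x$, and of $y=x^n$ for integers $n\geq3$. Here is our main result.

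\begin{thm}\label{thm:main}
There is an absolute constant $s_0<1/2$ with the following property. Assume that $\mathbb{P}$ is non-rational, and let $s\in[s_0,1]$ and $\epsilon>0$. Then there exists $p=p(\varphi,s,\epsilon)\geq1$ such that every $s$-Frostman measure $\sigma$ on $\mathbb{P}$ satisfies
\begin{equation}\label{eq:main}
\|\hat\sigma\|_{L^p(B(R))}^p\lesssim_{s,\epsilon}R^{1-s+\epsilon},\qquad R\geq1.
\end{equation}
\end{thm}

The whole circle is covered by splitting it into finitely many arcs. The new range is $s_0\leq s<1/2$, where $1-s<2-3s$ and \eqref{eq:main} is false for the parabola.

The exponent $1-s$ cannot be lowered for any graph or any $p$. Indeed, let $M=\lceil R^s\rceil$, and lift to the graph the uniform probability measure on $\bigcup_{0\leq i<M}[i/M,i/M+1/(100R)]$. The result is $s$-Frostman up to a constant, and its Fourier transform has modulus $\gtrsim1$ on balls of radius $\sim1$ around the points $(nM,0)\in B(R)$, $n\in\Z$.

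Theorem \ref{thm:main} has a consequence for the sumsets $kA=A+\dots+A$.

\begin{cor}\label{cor:sumsets}
Assume that $\mathbb{P}$ is non-rational. If $A\subset\mathbb{P}$ is Borel and $\Hd A>s_0$, then
\[ \lim_{k\to\infty}\Hd kA\geq1+\Hd A. \]
Consequently $\Hd(G\cap\mathbb{P})\leq\max\{s_0,\Hd G-1\}$ for every Borel subgroup $G\subset\R^2$.
\end{cor}

This is also sharp. For each $s$ there is a compact set $A_0\subset[0,1]$ with $\Hd kA_0=s$ for all $k$, see \cite{SS}, and $k\gamma(A_0)\subset kA_0\times\R$.

For a typical curve of finite smoothness, in any dimension, the restriction on $s$ disappears.

\begin{thm}\label{thm:typical}
Let $d,k\geq2$. There is a random function $U$, taking values in a compact subset of $C^k([-1,1];\R^{d-1})$, such that the following holds almost surely for each fixed $\varphi_0\in C^k([-1,1];\R^{d-1})$. For all $s\in(0,1]$ and $\epsilon>0$, every $s$-Frostman measure on the graph of $\varphi_0+U$ satisfies \eqref{eq:main}, with $B(R)\subset\R^d$ and $p=p(d,k,s,\epsilon)$.
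\end{thm}

Thus the property is prevalent in the sense of \cite{HSY}, and in particular dense in $C^k$.

Our results leave two cases open. The number $1/2-s_0$ given by the proof is very small, and we obtain nothing new on the circle for $s<s_0$. Also, Theorem \ref{thm:main} excludes some curves other than the parabola, for instance $\varphi(x)=e^x$.

\subsection{Previous work}
Orponen \cite{O} initiated this line of research on the parabola, and gave the examples, built from arithmetic progressions, which make $3s$ optimal there. Orponen, Puliatti, and Py\"or\"al\"a \cite{OPP} proved \eqref{eq:known} for the parabola, and \cite{OPY} treated $C^3$-graphs. Very recently, Zhao and Zhao \cite{ZZ} proved \eqref{eq:known} with $p=6$ on all $C^2$-graphs of non-vanishing curvature. They also showed that their bounds are sharp on every such graph if $p\leq6$ or $s\geq1/2$. Theorems \ref{thm:main} and \ref{thm:typical} concern the remaining range, $p>6$ and $s<1/2$.

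Much more flattening takes place if $\sigma$ has additional structure. The right-hand side of \eqref{eq:known} can be replaced by $R^\epsilon$ for lifts of self-similar measures, by Algom and Khalil \cite{AK}, and for uniformly perfect measures, by Algom and Orponen \cite{AO}. Here the measure is an arbitrary Frostman measure, and the gain comes from the curve.

The exponent $3s$ in \cite{OPP,OPY,ZZ} is derived from the Furstenberg set theorem of Ren and Wang \cite{RW}, a fractal counterpart of the Szemer\'edi--Trotter theorem. This input applies equally to the parabola, so by itself it cannot give \eqref{eq:main} for any $s<1/2$. Two classical problems have a similar barrier. One is Vorono\"{\i}'s exponent $2/3$ in the circle problem, first improved by van der Corput, see \cite{Hu}. The other is the exponent $4/3$ for unit distances, for which a power saving was obtained in \cite{OAI}. Our argument is modelled on the first of these. Theorem \ref{thm:typical} is an analogue of the results on unit distances in typical norms \cite{ABS,Ma}.

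\subsection{Proof outline}
Suppose that $\hat\sigma$ is large on $R^u$ separated frequencies in $B(R)$, where $u>1-s$. From these frequencies we build a probability measure $\nu$, a convolution of many factors, such that $F:=\hat\nu$ is non-negative and is large on a substantial part of $\sigma$. The Frostman condition then forces the integral of $F$ along the curve to be at least about $R^{s-1}$.

By stationary phase, the same integral is a main term of size $R^{-u}$, plus terms of the form
\begin{equation}\label{eq:sketch}
r^{-1/2}\int_{|\xi|\sim r}e^{2\pi ih(\xi)}\,d\nu(\xi),\qquad r\leq R.
\end{equation}
Here $h$ is the support function of the curve. The triangle inequality bounds \eqref{eq:sketch} by $R^{-u}r^{u-1/2}$, which gives a contradiction if $u\leq1/2$. To pass $1/2$, we need a fixed power of cancellation.

If $\nu$ lived on a lattice, van der Corput's method would apply. In general $\nu$ need not contain long progressions, but we can still take differences along its convolution factors. This replaces $h$ by a multilinear form in vectors $v_i\in\R^2$. Bourgain's theorem \cite{B} gives cancellation when that form is a product of scalars, so the task is to reach such a form.

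If the factors concentrate near lines, the form is already a product. Otherwise, sums of differences produce a very large supply of derivatives of $h$. As in the Thue--Siegel lemma, the pigeonhole principle finds among them a non-zero one which vanishes to high order along a given ray. Its leading Taylor term is a power of a single linear function, and further differencing turns this into a product of scalars. Non-rationality guarantees that the leading term exists and is not too small.

Section \ref{s:technical} contains this argument. Theorem \ref{thm:main} is deduced in Section \ref{s:proof}, and Theorem \ref{thm:typical} is proved independently in Section \ref{s:typical}.

\section{Preliminaries}

We write $e(t):=e^{2\pi it}$ and $\hat\mu(\xi):=\int e(-x\cdot\xi)\,d\mu(x)$. A measure $\sigma$ on a graph is also viewed as a measure on the parameter interval $[-1,1]$. If it is $s$-Frostman, then $\sigma(I)\lesssim|I|^s$ for intervals $I$. The notation $|A|$ means cardinality for finite sets, and Lebesgue measure otherwise.

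\subsection{Resonant sets and uniform sets}

\begin{definition}[Resonant set]
Let $R\in2^\N$ and $\kappa\in(0,1)$. A set $\Lambda\subset[-R,R)^d$ is \emph{$(R,\kappa)$-resonant} for $\sigma$ if it lies in a dyadic cube of side $R$, has at most one point in each dyadic unit cube, and $\operatorname{Re}(\zeta\hat\sigma)\geq R^{-\kappa}$ on $\Lambda$ for some constant $\zeta$ with $|\zeta|=1$.
\end{definition}

\begin{lemma}\label{lem:resonant}
Let $\sigma(\R^d)\lesssim1$ and $t\geq0$. If all $(R,\kappa)$-resonant sets have at most $R^t$ points, then $\|\hat\sigma\|^p_{L^p(B(R))}\lesssim_{d,\kappa} R^t$ for $p=d/\kappa$.
\end{lemma}

\begin{proof}
The unit cubes on which $|\hat\sigma|\leq2R^{-\kappa}$ contribute $O(1)$. In each other cube, pick a point where $|\hat\sigma|>2R^{-\kappa}$. These points can be divided into $2^{d+2}$ resonant sets.
\end{proof}

Let $1=r_0<r_1<\dots<r_J$ be dyadic numbers. A finite set $\Lambda\subset\R^2$ is \emph{$\{r_i\}$-uniform} if there are numbers $1=N_0\leq\dots\leq N_J$ such that each dyadic square $Q$ of side $r_i$ which meets $\Lambda$ contains exactly $N_i$ points of $\Lambda$. A \emph{piece of level $i$} is the uniform probability measure on one such set $\Lambda\cap Q$, translated into $[0,r_i]^2$. The next lemma is standard.

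\begin{lemma}\label{lem:uniform}
A finite set $\Lambda_0\subset\R^2$ with at most one point in each dyadic unit square has an $\{r_i\}$-uniform subset with at least $(C\log r_J)^{-J}|\Lambda_0|$ points.
\end{lemma}

\begin{proof}
For $i=1,\dots,J$ in turn, sort the squares of side $r_i$ into dyadic classes by their number of occupied subsquares of side $r_{i-1}$. Keep the class containing the most points. Then delete at most half of the subsquares of each square to make their numbers equal.
\end{proof}

\subsection{Bourgain's theorem}
The following is a case of \cite[Theorem 7]{B}. The extension to different laws is \cite[Proposition 3.2]{BD}. The number of factors can be increased by conditioning on the extra ones.

\begin{thm}[Bourgain]\label{thm:B}
There is an integer $m\geq32$ such that for each $k\geq m$, some $\epsilon_0>0$ has the following property for all large $|\lambda|$. If $x_1,\dots,x_k\in[\frac12,1]$ are independent random variables with
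\[ \sup_a\Prob(|x_i-a|\leq\rho)\leq\rho^{1/20},\qquad|\lambda|^{-1}\leq\rho\leq|\lambda|^{-\epsilon_0}, \]
then $|\E\,e(\lambda x_1\cdots x_k)|\leq|\lambda|^{-\epsilon_0}$.
\end{thm}

\begin{cor}\label{cor:B}
For each $k\geq m$, some $\beta>0$ has the following property for all large $|\lambda|$. If $x_1,\dots,x_k$ are independent real random variables with $|x_i|\leq|\lambda|^\beta$ and
\[ \sup_a\Prob(|x_i-a|\leq\rho)\leq|\lambda|^\beta\rho^{1/10},\qquad\rho\geq|\lambda|^{-1}, \]
then $|\E\,e(\lambda x_1\cdots x_k)|\leq|\lambda|^{-\beta/2}$.
\end{cor}

\begin{proof}
We may take $\lambda>0$. We have $\Prob(|x_i|\leq\lambda^{-20\beta})\leq\lambda^{-\beta}$. The other values of $x_i$ lie in $O(\log\lambda)$ intervals $\pm(2^{n-1},2^n]$, and the intervals of probability less than $\lambda^{-\beta}$ can be discarded. Condition each $x_i$ on a remaining interval, and rescale it into $[\frac12,1]$. The new frequency satisfies $|\lambda'|=\lambda^{1+O_k(\beta)}$, and intervals of radius $\rho\geq|\lambda'|^{-1}$ have probability at most $\lambda^{O_k(\beta)}\rho^{1/10}$. Theorem \ref{thm:B} gives the result if $\beta$ is small enough.
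\end{proof}

We now fix the absolute constants
\begin{equation}\label{eq:constants}
L:=17m,\qquad j:=2L-1,\qquad b:=\frac1{300j},\qquad W:=\frac b2,\qquad w:=\frac{W}{4Lj}.
\end{equation}

\subsection{Geometry of the support function}
For $\theta\in[-2,2]$, put $\tau_\theta:=-\varphi'(\theta)$, so that $\omega_\theta:=(\tau_\theta,1)$ is normal to the curve at $\gamma(\theta)$. The \emph{support function} is
\[ h(z\omega_\theta):=z\,\omega_\theta\cdot\gamma(\theta),\qquad z\neq0. \]
Thus $h(\xi)=\xi_2H(\xi_1/\xi_2)$, where $H(\tau_\theta)=\theta\tau_\theta+\varphi(\theta)$. Differentiation gives $H'(\tau_\theta)=\theta$ and $H''(\tau_\theta)=-1/\varphi''(\theta)$.

We identify a vector $v=(v',v'')\in\R^2$ with the polynomial $v(\tau):=v'-\tau v''$. Products of vectors are understood as products of polynomials. Let $\mathcal P$ be the space of real polynomials of degree at most $j$, with a fixed norm. For $g\in\mathcal P$, define
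\[ \psi_g:=(gH'')^{(j-2)}\quad\text{and}\quad h_g(\xi):=\xi_2^{1-j}\psi_g(\xi_1/\xi_2). \]

\begin{lemma}\label{lem:derivatives}
For $v_1,\dots,v_j\in\R^2$, we have $\partial_{v_1}\cdots\partial_{v_j}h=h_{v_1\cdots v_j}$.
\end{lemma}

\begin{proof}
Write $\tau=\xi_1/\xi_2$. A direct computation gives $\partial_{v_1}\partial_{v_2}h=\xi_2^{-1}(v_1v_2H'')(\tau)$. For $k\geq2$ and smooth $G$, Leibniz's rule gives
\[ \partial_v\big[\xi_2^{1-k}G^{(k-2)}(\tau)\big]=\xi_2^{-k}\big[v(\tau)G^{(k-1)}(\tau)-(k-1)v''G^{(k-2)}(\tau)\big]=\xi_2^{-k}(vG)^{(k-1)}(\tau), \]
where $v''$ is the second coordinate of $v$. The lemma follows by induction.
\end{proof}

The next lemma is the only place where non-rationality is used.

\begin{lemma}\label{lem:zero}
Assume that $\mathbb{P}$ is non-rational, and that $\sigma(I)\lesssim|I|^{1/4}$ for all intervals $I$. There is $a=a(\varphi)>0$ such that for each $\eta\in(0,1)$ there is a set $\Theta_\eta\subset[-1,1]$ with $\sigma([-1,1]\setminus\Theta_\eta)\lesssim\eta^a$, and with the following properties for all $g\in\mathcal P\setminus\{0\}$:
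\begin{align}
\max_{0\leq i\leq j}|\psi_g^{(i)}(\tau_\theta)|&\gtrsim\eta\|g\|,\qquad\theta\in\Theta_\eta,\label{eq:zero}\\
\int_{\Theta_\eta}|\psi_g(\tau_\theta)|^{-1/(5j)}\,d\sigma(\theta)&\lesssim\eta^{-2}\|g\|^{-1/(5j)}.\label{eq:negative}
\end{align}
\end{lemma}

\begin{proof}
If $\psi_g\equiv0$ for some $g\neq0$, then $gH''$ is a polynomial, so $\varphi''$ is a rational function of $\varphi'$. Hence the analytic functions $\psi_1,\psi_\tau,\dots,\psi_{\tau^j}$ are linearly independent, and their Wronskian $\mathcal W$ is not identically zero. Let $\Theta_\eta:=\{\theta\in[-1,1]:|\mathcal W(\tau_\theta)|\geq\eta\}$. The measure bound holds since $\mathcal W$ has finitely many zeros, each of finite order. Cramer's rule gives \eqref{eq:zero}.

Now let $\|g\|=1$. By \eqref{eq:zero}, the points $\tau_\theta$ with $\theta\in\Theta_\eta$ can be covered by $O(1/\eta)$ intervals, on each of which $|\psi_g^{(i)}|\gtrsim\eta$ for a fixed $i\leq j$. By the usual sublevel set estimate, the part of such an interval where $|\psi_g|\leq\rho$ consists of $O(1)$ intervals of length $\lesssim(\rho/\eta)^{1/j}$. Therefore
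\[ \sigma\{\theta\in\Theta_\eta:|\psi_g(\tau_\theta)|\leq\rho\}\lesssim\eta^{-2}\rho^{1/(4j)}, \]
which implies \eqref{eq:negative}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} therefore only needs to exclude rational functions $\varrho$ of degree at most $j$. It also applies to $C^\infty$-graphs for which $\mathcal W$ has no zeros.
\end{remark}

\subsection{Further auxiliary lemmas}
We use Weyl differencing in the form of the Gowers--Cauchy--Schwarz inequality. Let $y_1,\dots,y_k\in\R^2$ be independent random vectors of finite range, and let $a_1,\dots,a_k>0$. Let $\mathbf y=(y_i^0,y_i^1)_{i\leq k}$ consist of two independent copies of each $y_i$. We call $v_i:=y_i^0-y_i^1$ the \emph{differences} of $\mathbf y$. For a smooth real function $\Phi$, set
\begin{equation}\label{eq:difference}
\begin{split}
\Delta_{\mathbf y}\Phi(\xi)&:=\sum_{\varepsilon\in\{0,1\}^k}(-1)^{|\varepsilon|}\Phi\Big(\xi+\sum_ia_iy_i^{\varepsilon_i}\Big)\\
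&=a_1\cdots a_k\int_{[0,1]^k}\partial_{v_1}\cdots\partial_{v_k}\Phi\Big(\xi+\sum_ia_i(y_i^1+t_iv_i)\Big)\,dt.
\end{split}
\end{equation}
Applying Cauchy--Schwarz once in each variable yields, for every fixed $\xi$,
\begin{equation}\label{eq:CS}
\Big|\E\,e\Big(\Phi\Big(\xi+\sum_ia_iy_i\Big)\Big)\Big|^{2^k}\leq\E\,e(\Delta_{\mathbf y}\Phi(\xi)).
\end{equation}
In particular, the right-hand side is non-negative.

The next lemma is Schnirelmann's classical argument. We will apply it to a set of scales. A related addition theorem, due to Macbeath, is used in \cite{ZZ}.

\begin{lemma}\label{lem:Sch}
Let $S\subset[0,a]$ be closed, with $0\in S$ and $|S\cap[0,x]|\geq x/16$ for $0\leq x\leq a$. Then every $x\in[0,a]$ is a sum of $32$ elements of $S$.
\end{lemma}

\begin{proof}
If $y$ is the left endpoint of a component of $[0,x]\setminus kS$, then $y+S\subset(k+1)S$ covers at least $1/16$ of that component. Thus $|[0,x]\setminus16S|\leq(15/16)^{16}x<x/2$ for $x>0$, and $16S$ meets $x-16S$.
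\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $P$ be a real polynomial in $v_1,\dots,v_k\in\R^2$ which is homogeneous of degree two in each $v_i$. Let the $v_i$ be independent, with $\Prob(|v_i\cdot\mathbf e|\leq\rho)\leq\eta$ for all unit vectors $\mathbf e$. Then $|P(v_1,\dots,v_k)|\gtrsim_k\rho^{2k}\|P\|$ with probability at least $1-2k\eta$.
\end{lemma}

\begin{proof}
For each quadratic form $q$ on $\R^2$, there are unit vectors $\mathbf e,\mathbf e'$ with $|q(v)|\gtrsim\|q\||v\cdot\mathbf e||v\cdot\mathbf e'|$. Indeed, an indefinite form factorises, and for a semidefinite form one can take for $\mathbf e=\mathbf e'$ a dominant eigenvector. View $P$ as a polynomial in $v_2,\dots,v_k$, and apply this to its largest coefficient. We get $\|P(v_1,\cdot)\|\gtrsim\rho^2\|P\|$ with probability at least $1-2\eta$. Now use induction.
\end{proof}

\section{Main technical proposition}\label{s:technical}

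The following proposition provides the cancellation in \eqref{eq:sketch}.

\begin{proposition}\label{prop:main}
There is an absolute constant $c\in(0,b/10)$, and for each non-rational $\mathbb{P}$ a constant $c'>0$, such that the following holds for $J\in\N$ and $r\geq r(\varphi,J)$. Suppose we are given:
\begin{enumerate}
\item A measure $\sigma$ on $[-1,1]$ with $\sigma(I)\lesssim|I|^{1/4}$ for all intervals $I$.
\item Dyadic numbers $1=r_0<\dots<r_n$ with $n\leq J$, $r_{i+1}\leq r^cr_i$, and $r\leq r_n\leq r^{1+c}$.
\item An $\{r_i\}$-uniform set satisfying
\begin{equation}\label{eq:half}
N_i\leq r^{3c}(r_i/r)^{1/2}N_n,\qquad0\leq i\leq n,
\end{equation}
and a piece $\mu_i$ of each level $i$.
\item A random vector $Z$ with $|Z|\leq r^{1-3b}$, which is a sum of independent vectors of finite range. For each $i$ with $r_i\leq r^{1-4b+c}$, at least $3j$ of the summands have law $\mu_i$.
\end{enumerate}
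Then there is a set $\mathcal B\subset[-1,1]$ with $\sigma(\mathcal B)\leq r^{-c'}$ such that
\begin{equation}\label{eq:cancel}
|\E\,e(h(z\omega_{\theta'}+Z))|\leq r^{-c}
\end{equation}
whenever $r^{1-2c}\leq z\leq2r$ and $|\theta'-\theta|\leq2r^{-b}$ for some $\theta\in[-1,1]\setminus\mathcal B$.
\end{proposition}

The proof occupies this section. Constants in the exponents $O(c)$ and $O(\sqrt c)$ are absolute and independent of $c$. We write $A\lessapprox B$ for $A\leq r^{O(c)}B$. The constant $c$ is chosen last, small in terms of \eqref{eq:constants} and of the numbers $\beta$ from Corollary \ref{cor:B} for $m\leq k\leq j$. Put $\ell:=r^{-b}$.

\subsection{Choice of scales}
Let $f$ be the piecewise linear function with $f(\log_rr_i)=\log_rN_i$, and let $D(t):=f(1)-f(1-t)$ for $t\in[0,1]$. Then $D$ is non-decreasing and $2$-Lipschitz, and $D(t)\geq t/2-O(c)$ by \eqref{eq:half}. Consider the closed set
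\[ T:=\{t\in[0,1]:D(t')-D(t)\geq(t'-t)/4\text{ for all }t'\in[t,1]\}. \]

\begin{claim}\label{cl:scales}
There is $t_*\in T\cap[4b,65b]$ such that for $32\leq k\leq j$, every number in $[\frac14,1]$ is a sum of exactly $k$ elements of $T_*:=T\cap[t_*,1-t_*]$.
\end{claim}

\begin{proof}
The function $t\mapsto\min_{t'\geq t}(D(t')-t'/4)$ is $2$-Lipschitz and locally constant outside $T$. It is non-positive at $0$, and at least $t/4-O(c)$ at $t$. Hence $|T\cap[0,t]|\geq t/8-O(c)$.

Let $t_*$ minimise $|T\cap[0,t]|-t/16$ over $[4b,1]$. Comparison with $t=4b$ shows that $t_*\leq65b$. By minimality, $|T\cap[t_*,t_*+x]|\geq x/16$ for $x\leq1-t_*$, and in particular $t_*\in T$. If $x\in[\frac14,1]$, then $x-kt_*\in[0,1-t_*]$, because $65bj<1/4$. By Lemma \ref{lem:Sch}, $x$ is a sum of $k$ elements of $T\cap[t_*,1]$. Each of them is necessarily at most $1-t_*$.
\end{proof}

For $t\in T_*$, let $i(t)$ be the least index with $r_{i(t)}\geq r^{1-t}$. Let $\mu^t$ be the measure on $[0,1]^2$ obtained by rescaling $\mu_{i(t)}$. There are at most $J+1$ different measures $\mu^t$. For $0\leq x\leq b$, uniformity shows that balls of radius $r^{-x}$ have $\mu^t$-measure $\lessapprox r^{D(t)-D(t+x)}$. Therefore
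\begin{equation}\label{eq:Frostman}
\mu^t(B(y,\rho))\lessapprox\rho^{1/4},\qquad y\in\R^2,\ \rho\geq\ell,\ t\in T_*.
\end{equation}
A summand of $Z$ with law $\mu_{i(t)}$ is called a \emph{$t$-variable}. There are at least $3j$ of these for each $t\in T_*$. A \emph{$t$-difference} is the difference of two independent vectors with law $\mu^t$.

Next we split the support of $\mu^{t_*}$. As long as some strip of width $r^{-w}$ contains more than $r^{-\sqrt c}$ of the remaining mass, remove the remaining points in that strip. This produces disjoint sets $S_1,\dots,S_M$, with $M\leq r^{\sqrt c}$, and a remainder $S_0$. For $k\geq1$, the set $S_k$ has mass at least $r^{-\sqrt c}$ and lies in a strip of width $r^{-w}$, parallel to a unit vector $\mathbf e_k$. Every strip $S$ of width $r^{-w}$ satisfies
\begin{equation}\label{eq:spread}
\mu^{t_*}(S_0\cap S)\leq r^{-\sqrt c}.
\end{equation}

\subsection{The exceptional set}
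By Claim \ref{cl:scales}, we may fix $\bar t_1,\dots,\bar t_{j-m}\in T_*$ with
\begin{equation}\label{eq:padding}
mt_*+\bar t_1+\dots+\bar t_{j-m}=1-w/2.
\end{equation}

\begin{claim}\label{cl:good}
All $\theta\in[-1,1]$ outside a set $\mathcal B$ with $\sigma(\mathcal B)\leq r^{-c'}$ have the following properties.
\begin{itemize}
\item[(G1)] $\max_{i\leq j}|\psi_g^{(i)}(\tau_\theta)|\gtrapprox\|g\|$ for all $g\in\mathcal P$.
\item[(G2)] If $t\in T_*$ and $v$ is a $t$-difference, then $\sup_a\Prob(|v(\tau_\theta)-a|\leq\rho)\lessapprox\rho^{1/10}$ for $\rho\geq\ell$.
\item[(G3)] Let $k_1,\dots,k_m\in\{1,\dots,M\}$, and let $g=\mathbf e_{k_1}\cdots\mathbf e_{k_m}v_1\cdots v_{j-m}$, where the $v_i$ are independent $\bar t_i$-differences. Then
\[ \Prob(|\psi_g(\tau_\theta)|\leq r^{-w/4})\leq r^{O(\sqrt c)-w/(20j)}. \]
\end{itemize}
\end{claim}

\begin{proof}
Property (G1) holds on the set $\Theta:=\Theta_{r^{-c}}$ from Lemma \ref{lem:zero}. Write $\langle x\rangle:=\max\{|x|,\ell\}$. By \eqref{eq:Frostman}, every $t$-difference satisfies $\E\langle v\rangle^{-1/5}\lessapprox1$.

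For (G2), we use Kaufman's argument \cite{Ka}. For $v\neq0$, the set of $\theta$ with $|v(\tau_\theta)|\leq\rho|v|$ is an interval of length $O(\rho)$. Hence
\[ \int\E\langle v(\tau_\theta)\rangle^{-1/5}\,d\sigma(\theta)\lesssim\E\langle v\rangle^{-1/5}\lessapprox1. \]
By Markov's inequality, $\E\langle v(\tau_\theta)\rangle^{-1/5}\lessapprox1$ for all $t\in T_*$, outside a set of $\sigma$-measure $r^{-c}$. For such $\theta$, for $y$ with law $\mu^t$, and for $\rho\geq\ell$,
\[ \Prob(|y(\tau_\theta)-a|\leq\rho)^2\leq\Prob(|v(\tau_\theta)|\leq2\rho)\lessapprox\rho^{1/5}. \]
This implies (G2).

In (G3) we have $\|g\|\sim\prod|v_i|$, and so $\langle\|g\|\rangle\gtrsim\prod\langle v_i\rangle$. By \eqref{eq:negative},
\[ \int_\Theta\E\langle\psi_g(\tau_\theta)\rangle^{-1/(5j)}\,d\sigma(\theta)\lessapprox\prod_i\E\langle v_i\rangle^{-1/(5j)}\lessapprox1. \]
There are at most $r^{m\sqrt c}$ tuples $(k_1,\dots,k_m)$. Outside a subset of $\Theta$ of measure $r^{-c}$, the integrand is therefore at most $r^{O(\sqrt c)}$ for all tuples. One more use of Markov's inequality gives (G3).
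\end{proof}

\subsection{An assumption towards a contradiction}
Let $z,\theta,\theta'$ be as in the proposition, and assume that \eqref{eq:cancel} fails. Write $\tau:=\tau_\theta$, $\omega:=\omega_\theta$, and $\Xi:=\omega_{\theta'}+Z/z$. The phase in \eqref{eq:cancel} is $zh(\Xi)$. A $t$-variable contributes to $\Xi$ a summand $a_ty$, where $y$ has law $\mu^t$ and
\[ a_t:=r_{i(t)}/z=r^{-t+O(c)}. \]
All values of $\Xi$ lie in a ball of radius $O(\ell)$ around $\omega$. When we take differences in summands of $\Xi$, the derivatives of $h$ in \eqref{eq:difference} may therefore be evaluated at $\omega$, with an error $O(\ell)$.

Select $2j$ of the $t_*$-variables, and condition on which of the sets $S_0,\dots,S_M$ contains each of the corresponding vectors $y$. The summands remain independent. We can fix an outcome for which
\begin{equation}\label{eq:large}
|\E\,e(zh(\Xi))|\geq r^{-c}/2.
\end{equation}
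If $\mu^{t_*}(S_0)<r^{-2c}$, we can also arrange that $S_0$ does not occur, since it occurs with probability at most $2jr^{-2c}$. Now either at least $j$ of the selected variables lie in strips, or at least $j$ lie in $S_0$ and $\mu^{t_*}(S_0)\geq r^{-2c}$.

\subsection{The case of strips}
Take $m$ selected variables which lie in sets $S_{k_1},\dots,S_{k_m}$ with $k_i\geq1$. Their differences have the form $x_i\mathbf e_{k_i}+O(r^{-w})$, where $x_i$ is the component along $\mathbf e_{k_i}$. By \eqref{eq:Frostman},
\begin{equation}\label{eq:stripFrostman}
\sup_a\Prob(|x_i-a|\leq\rho)\leq r^{O(\sqrt c)}\rho^{1/4},\qquad\rho\geq r^{-w}.
\end{equation}
Take also distinct unselected $\bar t_i$-variables, $1\leq i\leq j-m$, with differences $v_i$. Apply \eqref{eq:CS} to these $j$ variables, and average over the other summands. By Lemma \ref{lem:derivatives} and \eqref{eq:padding}, the differenced phase is
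\[ \lambda\big[\psi_g(\tau)x_1\cdots x_m+O(r^{-w})\big],\qquad\lambda:=za_{t_*}^m\prod_ia_{\bar t_i}=r^{w/2+O(c)}, \]
with $g$ as in (G3). The error in the phase is $O(r^{-w/3})$, so \eqref{eq:large} gives
\[ |\E\,e(\lambda\psi_g(\tau)x_1\cdots x_m)|\gtrapprox1. \]
The polynomial $g$ is independent of the $x_i$. If $|\psi_g(\tau)|>r^{-w/4}$, then $r^{w/5}\leq|\lambda\psi_g(\tau)|\leq r^w$, and Corollary \ref{cor:B} applies by \eqref{eq:stripFrostman}. Using (G3) for the other $g$, we obtain
\[ 1\lessapprox r^{-\beta w/10}+r^{O(\sqrt c)-w/(20j)}. \]
This is false if $c$ is small enough.

\subsection{The non-concentrated case}
Now write $\Xi=\Xi_0+a_{t_*}(y_1+\dots+y_j)$, where the $y_i$ have law $\mu^{t_*}$ conditioned on $S_0$. This law still satisfies \eqref{eq:Frostman}. Let $Y=(\mathbf y_1,\dots,\mathbf y_L)$ consist of $L$ independent copies of the corresponding array $\mathbf y$, and let $v_{l,1},\dots,v_{l,j}$ be the differences of $\mathbf y_l$. Define
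\[ \Psi_Y:=z\sum_{l=1}^L\Delta_{\mathbf y_l}h\quad\text{and}\quad g_Y:=\sum_{l=1}^Lv_{l,1}\cdots v_{l,j}\in\mathcal P. \]

\begin{claim}\label{cl:Siegel}
There are two values $Y,Y'$ such that $\Psi:=\Psi_Y-\Psi_{Y'}$ and $g:=g_Y-g_{Y'}$ satisfy
\begin{equation}\label{eq:Siegel}
|\E\,e(\Psi(\Xi_0))|\gtrapprox1,\qquad\|g\|\geq r^{-W},\qquad\max_{0\leq i<m}|\psi_g^{(i)}(\tau)|\leq r^{-2W}.
\end{equation}
\end{claim}

\begin{proof}
By \eqref{eq:CS} and \eqref{eq:large}, the quantity $\E_{\mathbf y}e(z\Delta_{\mathbf y}h(\Xi_0))$ is non-negative and has mean $\gtrapprox1$. Its $L$th power is $\E_Ye(\Psi_Y(\Xi_0))$, which also has mean $\gtrapprox1$ by Jensen's inequality. So there is a set $\mathcal G$ of values of $Y$ such that
\begin{equation}\label{eq:G}
\Prob(\mathcal G)\gtrapprox1,\qquad\text{and}\qquad\operatorname{Re}\E_{\Xi_0}e(\Psi_Y(\Xi_0))\gtrapprox1\quad\text{for }Y\in\mathcal G.
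\end{equation}

Put $q_l:=v_{l,1}\cdots v_{l,j-1}$, and consider the linear map
\[ (\R^2)^L\to\mathcal P,\qquad(u_1,\dots,u_L)\mapsto u_1q_1+\dots+u_Lq_L. \]
Both spaces have dimension $2L$. The determinant is a polynomial in the $L(j-1)$ vectors $v_{l,i}$, $i<j$, and is homogeneous of degree two in each. It is not identically zero, as is seen by choosing for $q_l$ the monomial of degree $2l-2$. By \eqref{eq:spread} and Lemma \ref{lem:quadratic}, the determinant has modulus $\gtrsim r^{-2Ljw}=r^{-W/2}$ outside an event of probability $O(r^{2c-\sqrt c})$. For small $c$, this probability is less than $\Prob(\mathcal G)/2$.

We can therefore fix the first $j-1$ pairs in every $\mathbf y_l$ so that the determinant has modulus $\gtrsim r^{-W/2}$, and $\mathcal G$ still has conditional probability $\gtrapprox1$. From now on, only the last pair in each $\mathbf y_l$ is random. The inverse of our linear map has norm $\lesssim r^{W/2}$. For any $g_0\in\mathcal P$, the condition $\|g_Y-g_0\|\leq r^{-W}$ thus confines each $v_{l,j}$ to a ball of radius $O(r^{-W/2})$. By \eqref{eq:Frostman} and independence,
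\begin{equation}\label{eq:collision}
\Prob(\|g_Y-g_0\|\leq r^{-W})\lessapprox r^{-LW/8}.
\end{equation}

The vector $(\psi_{g_Y}^{(i)}(\tau))_{0\leq i<m}$ ranges over a bounded subset of $\R^m$. Hence there is $\mathcal S\subset\mathcal G$ with $\Prob(\mathcal S)\gtrapprox r^{-2mW}$ on which this vector stays in one cube of side $r^{-2W}$. Let $Y,Y'$ be independent and conditioned on $\mathcal S$. The third condition in \eqref{eq:Siegel} always holds. By \eqref{eq:collision} and $L=17m$, the second fails with probability $\lessapprox r^{-mW/8}$. Finally, \eqref{eq:G} and Cauchy--Schwarz give
\[ \E_{Y,Y'}\E_{\Xi_0}e\big((\Psi_Y-\Psi_{Y'})(\Xi_0)\big)=\E_{\Xi_0}\big|\E_Ye(\Psi_Y(\Xi_0))\big|^2\gtrapprox1. \]
So the first condition holds with probability $\gtrapprox1$, and some pair satisfies all three.
\end{proof}

Fix $\Psi$ and $g$ from the claim. Choose $k\in\{0,\dots,j\}$ maximising $|\psi_g^{(k)}(\tau)|r^{-kw}$, and put $\alpha:=\psi_g^{(k)}(\tau)$. By (G1), the maximum is $\gtrapprox r^{-W-jw}\geq r^{-3W/2}$. In view of \eqref{eq:Siegel},
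\[ k\geq m,\qquad r^{-3W/2}\lessapprox|\alpha|\lesssim1,\qquad|\psi_g^{(i)}(\tau)|\leq r^{-w}|\alpha|\quad\text{for }i<k. \]
The derivative of $\xi_1/\xi_2$ at $\omega$ in the direction $v$ is $v(\tau)$. For bounded vectors $v_1,\dots,v_k$, the chain rule therefore gives
\begin{equation}\label{eq:pure}
\partial_{v_1}\cdots\partial_{v_k}h_g(\omega)=\alpha\big[v_1(\tau)\cdots v_k(\tau)+O(r^{-w})\big].
\end{equation}

By Claim \ref{cl:scales}, there are $t_1,\dots,t_k\in T_*$ with
\[ t_1+\dots+t_k=1-jt_*+\log_r|\alpha|-w/2, \]
since the right-hand side lies in $[\frac14,1]$. Take distinct unselected $t_i$-variables, with differences $v_i$. These are summands of $\Xi_0$. Apply \eqref{eq:CS} to them and to the function $\Psi$. The differenced phase is a signed sum of $2L$ differences of $zh$ of order $j+k$. By \eqref{eq:difference}, Lemma \ref{lem:derivatives}, and \eqref{eq:pure}, it equals
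\[ za_{t_*}^j\prod_ia_{t_i}\cdot\big[\partial_{v_1}\cdots\partial_{v_k}h_g(\omega)+O(\ell)\big]=\lambda\big[v_1(\tau)\cdots v_k(\tau)+O(r^{-w})\big], \]
where $|\lambda|=r^{w/2+O(c)}$. Here we used $\ell=r^{-2W}\leq r^{-w}|\alpha|$. Now \eqref{eq:Siegel} implies
\[ |\E\,e(\lambda v_1(\tau)\cdots v_k(\tau))|\gtrapprox1. \]
By (G2) and Corollary \ref{cor:B}, the left-hand side is at most $r^{-\beta w/5}$. For small $c$ this is a contradiction, and Proposition \ref{prop:main} is proved.

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $c$ be the constant from Proposition \ref{prop:main}, and set $s_0:=(1-c)/2$. Let $s\in[s_0,1]$. We may assume that $\epsilon\leq c/2$, so that
\[ u:=1-s+\epsilon\leq\tfrac12+c. \]
Fix $J\in\N$ with $2/J+2/(cJ)\leq\epsilon/4$. We will choose $\kappa>0$ small in terms of $\varphi$ and $\epsilon$. In this section, implicit constants may depend on $s$ and $\epsilon$, including those in $O(\kappa)$.

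By Lemma \ref{lem:resonant}, it suffices to show that for large $R_0$, every $(R_0,\kappa)$-resonant set $\Lambda_0$ has at most $R_0^{u+\epsilon}$ points. This gives \eqref{eq:main} with $2\epsilon$ in place of $\epsilon$. Assume, to the contrary, that $|\Lambda_0|>R_0^{u+\epsilon}$.

\subsection{A non-negative function which is large on the curve}
Among dyadic squares $Q$ of side $R\in[1,R_0]$, choose one maximising $|\Lambda_0\cap Q|/R^u$. Then $R^2\geq|\Lambda_0\cap Q|\geq R_0^\epsilon$. So $R$ is large, and $R_0^{-\kappa}=R^{-O(\kappa)}$.

Take dyadic numbers $r_i\sim R^{i/J}$, with $r_0=1$ and $r_J=R$. Let $\Lambda\subset\Lambda_0\cap Q$ be the uniform subset given by Lemma \ref{lem:uniform}. By the choice of $Q$,
\begin{equation}\label{eq:KT}
N_i/N_J\lesssim(\log R)^J(r_i/R)^u,\qquad0\leq i\leq J.
\end{equation}
There is only one piece $\mu_J$ of level $J$. Writing $\Gamma:=R^{2/J-u}$, we get from \eqref{eq:KT} that
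\begin{equation}\label{eq:mass}
\mu_J(B(\xi,\rho))\leq\Gamma\rho^{1/2+c},\qquad\xi\in\R^2,\ \rho\geq1.
\end{equation}
Since $\Lambda$ is resonant, $\int|\hat\mu_J|\,d\sigma\geq|\Lambda|^{-1}|\sum_{\xi\in\Lambda}\hat\sigma(\xi)|\geq R^{-O(\kappa)}$.

Independently for each $i$, pick an occupied square of side $r_i$ uniformly at random, and let $\mu_i$ be its piece. Uniformity gives $\E|\hat\mu_i|\geq|\hat\mu_J|$ pointwise. Hence, by H\"older's inequality,
\[ \E\int\prod_{i=0}^J|\hat\mu_i|\,d\sigma\geq\int|\hat\mu_J|^{J+1}\,d\sigma\geq R^{-O(\kappa)}. \]
Fix pieces for which the integral on the left is at least its mean. Let $\tilde\mu_i$ be the reflection of $\mu_i$, and let $\nu$ be the convolution of the measures $(\mu_i*\tilde\mu_i)^{*3j}$, $0\leq i\leq J$. Then
\[ F:=\hat\nu=\prod_{i=0}^J|\hat\mu_i|^{6j} \]
takes values in $[0,1]$ and is $O(R)$-Lipschitz. For some $\eta=R^{-O(\kappa)}$, the set $E_0:=\{\theta\in[-1,1]:F(\gamma(\theta))\geq\eta\}$ satisfies $\sigma(E_0)\geq2\eta$.

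\subsection{Removing the exceptional directions}
Let $r_*$ be the least dyadic number exceeding $R^{2/(cJ)}$, and consider a dyadic $r\in(r_*,R]$. Write $\nu=\nu'_r*\nu''_r$, where $\nu''_r$ collects the factors with $r_i\leq r^{1-4b+c}$. Let $Z_r$ have law $\nu''_r$. Then $Z_r$ is symmetric and $|Z_r|\leq r^{1-3b}$. Both $\nu$ and $\nu'_r$ have $\mu_J$ as a factor, so they satisfy \eqref{eq:mass}.

Let $n$ be the least index with $r_n\geq r$. Call $r$ \emph{light} if $N_n/N_J\leq R^{-u}r^{1/2-c}$, and \emph{heavy} otherwise. If $r$ is heavy, then \eqref{eq:KT} gives, for $i\leq n$,
\[ N_i/N_n\lesssim(\log R)^Jr_i^{1/2+c}r^{c-1/2}, \]
which implies \eqref{eq:half}. Also $r_{i+1}/r_i\leq r^c$, by the choice of $r_*$. Thus Proposition \ref{prop:main} applies to $Z_r$, and yields an exceptional set $\mathcal B_r$.

The union of the sets $\mathcal B_r$ has $\sigma$-measure $\lesssim r_*^{-c'}\log R$. This is less than $\eta$ if $\kappa$ is small enough. Removing it from $E_0$ leaves a set $E$ with $\sigma(E)\geq\eta$.

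\subsection{Descent through the scales}
We now run a high--low argument (compare \cite{GSW}), with a cutoff on the curve which widens as the frequency decreases. Fix a radial Schwartz function $\phi\geq0$ with $\int\phi=1$, $\phi(0)>0$, and $\hat\phi$ supported in $B(1)$. Let
\[ F_r(x):=\int F(x-y/r)\phi(y)\,dy=\int\hat\phi(\xi/r)e(x\cdot\xi)\,d\nu(\xi). \]
Let $\chi_r\colon\R\to[0,1]$ be smooth, equal to $1$ on the $r^{-b}$-neighbourhood of $E$, and supported in the $(r/2)^{-b}$-neighbourhood, with $|\chi_r^{(i)}|\lesssim_ir^{ib}$. Then $\chi_r\leq\chi_{r/2}$. Define
\[ I(r):=\int F_r(\gamma(\theta))\chi_r(\theta)\,d\theta. \]

Since $F$ is $O(R)$-Lipschitz and non-negative, $F_R\circ\gamma\gtrsim\eta^3$ on a neighbourhood of $E$ of radius $\sim\eta/R$. By the Frostman condition, this neighbourhood has length $\gtrsim\sigma(E)(\eta/R)^{1-s}$. Together with \eqref{eq:mass}, this gives
\begin{equation}\label{eq:ends}
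I(R)\geq R^{s-1-O(\kappa)}\quad\text{and}\quad I(r_*)\lesssim\nu(B(r_*))\leq\Gamma r_*.
\end{equation}

\begin{claim}\label{cl:step}
For dyadic $r\in(r_*,R]$, we have $I(r)\leq I(r/2)+O(\Gamma)$.
\end{claim}

\begin{proof}
Since $F_{r/2}\geq0$ and $\chi_r\leq\chi_{r/2}$,
\begin{equation}\label{eq:step}
I(r)-I(r/2)\leq\int(F_r-F_{r/2})(\gamma(\theta))\chi_r(\theta)\,d\theta=\int\E\,K(\xi+Z_r)\,d\nu'_r(\xi),
\end{equation}
where
\[ K(\xi):=\big[\hat\phi(\xi/r)-\hat\phi(2\xi/r)\big]\int e(\xi\cdot\gamma(\theta))\chi_r(\theta)\,d\theta. \]
The bracket is $O(|\xi|/r)$, and vanishes for $|\xi|\geq r$. Stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives
\[ \int e(\xi\cdot\gamma(\theta))\chi_r(\theta)\,d\theta=A(\xi)e(h(\xi))+O(r^{2b}|\xi|^{-1}),\qquad|\xi|\geq1. \]
Here $A(z\omega_\theta):=e(\operatorname{sgn}(z)/8)|z\varphi''(\theta)|^{-1/2}\chi_r(\theta)$, and the first term is absent if $\xi$ is not of the form $z\omega_\theta$. In particular, $|K(\xi)|\lesssim|\xi|^{1/2}/r$ for $|\xi|\geq r^{1/2}$.

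By \eqref{eq:mass}, the region $|\xi|\leq r^{1-c}$ contributes to \eqref{eq:step} at most
\[ \int_{B(2r^{1-c})}|K|\,d\nu\lesssim r^{-1/2}\nu(B(r^{1/2}))+\sum_{\rho\lesssim r^{1-c}}\frac{\rho^{1/2}}r\,\Gamma\rho^{1/2+c}\lesssim\Gamma, \]
where $\rho\geq1$ is dyadic. The region $|\xi|>2r$ contributes nothing. It remains to treat $r^{1-c}<|\xi|\leq2r$.

If $r$ is light, then $\nu'_r(B(3r))\lesssim N_n/N_J\leq\Gamma r^{1/2-c}$. Since $|K|\lesssim r^{-1/2}$, the contribution is $O(\Gamma)$.

Let $r$ be heavy. In this region $|Z_r|\leq r^{-2b}|\xi|$. The product of $A$ and the bracket has gradient $O(r^b|\xi|^{-3/2})$, so we may freeze it at $\xi$ to obtain
\[ |\E\,K(\xi+Z_r)|\lesssim|A(\xi)|\,|\E\,e(h(\xi+Z_r))|+r^{-b}|\xi|^{-1/2}. \]
If $A(\xi)\neq0$, then $\xi=\pm z\omega_{\theta'}$ with $r^{1-2c}\leq z\leq2r$ and $\dist(\theta',E)<2r^{-b}$. Since $E\cap\mathcal B_r=\emptyset$, the bound \eqref{eq:cancel} applies. The sign is irrelevant, because $h$ is odd and $Z_r$ is symmetric. Therefore $|\E\,K(\xi+Z_r)|\lesssim r^{-c}|\xi|^{-1/2}$. By \eqref{eq:mass}, the contribution is $\lesssim r^{-c}\sum_{\rho\lesssim r}\Gamma\rho^c\lesssim\Gamma$.
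\end{proof}

Summing Claim \ref{cl:step} over $r$, and using \eqref{eq:ends} and the choice of $J$, we find
\[ R^{s-1-O(\kappa)}\leq I(R)\lesssim\Gamma(r_*+\log R)\lesssim R^{\epsilon/4-u}=R^{s-1-3\epsilon/4}. \]
For small $\kappa$ and large $R_0$, this is impossible. Theorem \ref{thm:main} is proved.

\begin{proof}[Proof of Corollary \ref{cor:sumsets}]
Let $s_0\leq s<\Hd A$ and $0<t<1+s$. By Frostman's lemma, $A$ has a compact subset carrying a non-zero $s$-Frostman measure $\sigma$. Theorem \ref{thm:main} gives $\int|\hat\sigma(\xi)|^{2k}|\xi|^{t-2}\,d\xi<\infty$ for large $k$. Thus $\sigma^{*k}$ has finite $t$-energy, and $\Hd kA\geq t$. For the last statement, take $A=G\cap\mathbb{P}$.
\end{proof}

\section{Typical graphs and proof of Theorem \ref{thm:typical}}\label{s:typical}

The idea is that a failure of \eqref{eq:main} can be detected by a trigonometric polynomial with few terms. Such a polynomial is obtained by random sampling, a device familiar from \cite{CS}. There are few enough of them for a union bound.

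Let $\mathcal I_n$ be the partition of $[-1,1]$ into intervals of length $2^{-n}$. For $I\in\mathcal I_n$, let $\phi_I$ be a smooth function which equals $1$ on $I$, is supported in the concentric interval of twice the length, and has $\|\phi_I\|_{C^k}\lesssim2^{nk}$. Let the $U_I$ be independent and uniformly distributed in $[-1,1]^{d-1}$, and define
\[ U:=\sum_{n\geq1}2^{-n(k+1)}\sum_{I\in\mathcal I_n}U_I\phi_I. \]
The series converges in $C^k$ uniformly in the $U_I$, so its range is compact. Let $\gamma(\theta):=(\theta,\varphi_0(\theta)+U(\theta))$, and let $B\subset\R^d$ be a fixed ball containing all the possible graphs.

It suffices to treat one pair of rational numbers $s,\epsilon\in(0,1]$, since an $s$-Frostman measure on the graph is, up to a constant, $s'$-Frostman for all $s'<s$. Put
\[ u:=1-s+\epsilon,\qquad\alpha:=\frac{\epsilon}{8d(k+1)},\qquad q:=\Big\lceil\frac{4u}{\alpha s}\Big\rceil. \]
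For large $R\in2^\N$, choose $n$ with $2^n\sim R^\alpha$, and let $N:=\lceil R^{\alpha s/4}\rceil$. Note that $N^q\geq R^u$. Let $\mathcal F_R$ be the family of functions
\[ f(x)=\frac1N\sum_{i=1}^Ne(-\xi_i\cdot x),\qquad\xi_i\in R^{-1}\Z^d\cap[-R,R)^d, \]
which satisfy $\int_B|f|^{2q}\leq R^{-u+\epsilon/8}$. This family is deterministic, and $|\mathcal F_R|\leq R^{3dN}$. Call $I\in\mathcal I_n$ \emph{bad for $f$} if
\[ \int_I|f(\gamma(\theta))|^{2q}\,d\theta\geq R^{-u+\epsilon/2}. \]

\begin{claim}\label{cl:bad}
Almost surely, for all large $R\in2^\N$, every $f\in\mathcal F_R$ has at most $2N^2$ bad intervals.
\end{claim}

\begin{proof}
Split $\mathcal I_n$ into two classes of non-adjacent intervals. Fix one class, and condition on all variables except the $U_I$ with $I$ in that class. Over such an interval $I$, the graph is a fixed arc translated vertically by $2^{-n(k+1)}U_I$. So the events that these intervals are bad for $f$ are independent. By Fubini's theorem,
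\[ \E\int_I|f\circ\gamma|^{2q}\lesssim2^{n(k+1)(d-1)}\int_B|f|^{2q}\lesssim R^{-u+\epsilon/4}. \]
Each event therefore has probability $O(R^{-\epsilon/4})$. The probability that at least $N^2$ of them occur is at most $(C2^nR^{-\epsilon/4})^{N^2}\leq R^{-\epsilon N^2/8}$. This is summable over the two classes, $f\in\mathcal F_R$, and $R\in2^\N$. The Borel--Cantelli lemma gives the claim.
\end{proof}

Fix a graph satisfying Claim \ref{cl:bad}, and an $s$-Frostman measure $\sigma$ on it. Let $0<\kappa<\alpha s/4$, and suppose that $R$ is large and $\Lambda$ is an $(R,\kappa)$-resonant set with $|\Lambda|>R^u$. Round the points of $\Lambda$ down to $R^{-1}\Z^d$. They stay in their unit cubes, and the values of $\hat\sigma$ change by $O(1/R)$.

Let $f_\Lambda$ be the average of $e(-\xi\cdot x)$ over $\xi\in\Lambda$. Almost orthogonality gives $\int_B|f_\Lambda|^2\lesssim R^{-u}$. Form $f$ from $N$ independent uniform samples $\xi_i\in\Lambda$. By the Marcinkiewicz--Zygmund inequality,
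\[ \E|f(x)|^{2q}\lesssim_qN^{-q}+|f_\Lambda(x)|^{2q}\leq R^{-u}+|f_\Lambda(x)|^2. \]
Hence some sample gives $f\in\mathcal F_R$. By resonance, $\int|f|\,d\sigma\gtrsim R^{-\kappa}$.

The bad intervals for $f$ have total $\sigma$-measure $\lesssim N^2R^{-\alpha s}\lesssim R^{-\alpha s/2}$. So $|f\circ\gamma|\gtrsim R^{-\kappa}$ on a set of $\sigma$-measure $\gtrsim R^{-\kappa}$ contained in the other intervals. The function $f\circ\gamma$ is $O(R)$-Lipschitz. As in \eqref{eq:ends}, the Frostman condition now gives
\[ R^{s-1-O_q(\kappa)}\lesssim\sum_{I\text{ not bad}}\int_I|f\circ\gamma|^{2q}\lesssim R^{\alpha-u+\epsilon/2}\leq R^{s-1-\epsilon/4}. \]
This is impossible for large $R$, if $\kappa=\kappa(d,k,s,\epsilon)$ is small enough. Thus all $(R,\kappa)$-resonant sets have at most $R^u$ points, and Lemma \ref{lem:resonant} completes the proof of Theorem \ref{thm:typical}.

\begin{thebibliography}{99}

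\bibitem{AK} A. Algom and O. Khalil. $L^2$-flattening of self-similar measures on non-degenerate curves. arXiv:2507.07321.

\bibitem{AO} A. Algom and T. Orponen. Uniformly perfect measures on strictly convex planar graphs are $L^2$-flattening. arXiv:2509.09354.

\bibitem{ABS} N. Alon, M. Buci\'c, and L. Sauermann. Unit and distinct distances in typical norms. \emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{B} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.} 112 (2010), 193--236.

\bibitem{BD} J. Bourgain and S. Dyatlov. Fourier dimension and spectral gaps for hyperbolic surfaces. \emph{Geom. Funct. Anal.} 27 (2017), 744--771.

\bibitem{CS} E. Croot and O. Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.} 20 (2010), 1367--1396.

\bibitem{GSW} L. Guth, N. Solomon, and H. Wang. Incidence estimates for well spaced tubes. \emph{Geom. Funct. Anal.} 29 (2019), 1844--1863.

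\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.

\bibitem{HSY} B. Hunt, T. Sauer, and J. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{Hu} M. N. Huxley. \emph{Area, Lattice Points, and Exponential Sums}. Oxford University Press, 1996.

\bibitem{Ka} R. Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15 (1968), 153--155.

\bibitem{Ma} J. Matou\v{s}ek. The number of unit distances is almost linear for most norms. \emph{Adv. Math.} 226 (2011), 2618--2628.

\bibitem{OAI} OpenAI. A power saving for planar unit distances. Preprint, 2026, github.com/openai/math.

\bibitem{O} T. Orponen. Additive properties of fractal sets on the parabola. \emph{Ann. Fenn. Math.} 48 (2023), 113--139.

\bibitem{OPP} T. Orponen, C. Puliatti, and A. Py\"or\"al\"a. On Fourier transforms of fractal measures on the parabola. arXiv:2401.17867.

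\bibitem{OPY} T. Orponen, A. Py\"or\"al\"a, and G. Yi. Furstenberg set theorem for transversal families of functions. arXiv:2508.19047.

\bibitem{RW} K. Ren and H. Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

\bibitem{SS} J. Schmeling and P. Shmerkin. On the dimension of iterated sumsets. In \emph{Recent Developments in Fractals and Related Fields}, Birkh\"auser, 2010, 55--72.

\bibitem{ZZ} Y. Zhao and Y. Zhao. Sharp $L^6$ Fourier estimates for Frostman measures on planar curves. arXiv:2612.20912.

\end{thebibliography}

\end{document}
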